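\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Var}{\mathrm{Var}}

\title{Linear Pass Complexity in $1/\eps$ for Semi-Streaming Matching\\ under Vertex Arrivals via Forecast Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $(1-\eps)$-approximate maximum matching in a general graph can be found deterministically, in semi-streaming space, with $O(1/\eps+(\log^* n)^{O(1)})$ passes over a vertex-arrival stream.
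The previous bounds were $O(1/\eps^2)$ and $O(\log(n)/\eps)$, even for bipartite graphs under vertex arrivals.
Up to the additive term, this attains the bound asked for in Open Question~1 of Assadi~[SOSA'24 \& TheoretiCS'25] for such streams.

The algorithm chooses which edges to store from a \emph{forecast} of the vertex prices it will hold at the end. Its analysis is a martingale inequality that exploits the fact that every pass has the same order.
The algorithm is non-uniform, and the question remains open for arbitrary edge orders.
\end{abstract}

\section{Introduction}\label{sec:intro}

A semi-streaming algorithm~\cite{FKMSZ} reads the edges of an $n$-vertex graph $G=(V,E)$ in a few sequential passes, with memory nearly linear in $n$.
We ask how many passes it needs to find a $(1-\eps)$-approximate maximum matching with $n\cdot\mathrm{poly}(\log n,1/\eps)$ space.

McGregor~\cite{McG} showed that the number of passes can be independent of $n$.
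For bipartite graphs, Ahn and Guha~\cite{AG13} obtained $O(\log(1/\eps)/\eps^2)$ passes.
Kapralov~\cite{Kap} obtained $O(1/\eps^2)$ passes under vertex arrivals, and Assadi, Liu, and Tarjan~\cite{ALT} did so for arbitrary edge orders.
For general graphs, Fischer, Mitrovi\'c, and Uitto~\cite{FMU} gave the first $\mathrm{poly}(1/\eps)$ bound, and Terao~\cite{Ter} recently reached $O(1/\eps^2)$; see also Chen~\cite{Chen}.

A linear dependence on $1/\eps$ is known at the price of a factor $\log n$~\cite{AG18,Ass}.
Assadi~\cite[Open Question~1]{Ass} asked whether $O(1/\eps)$ passes suffice, even just for bipartite graphs.
We reach this bound, up to an additive term, when the edges are grouped by vertex.

A \emph{vertex-arrival stream} is a sequence of stars with distinct centers whose union is $G$.
This covers one-sided arrivals in bipartite graphs, vertices arriving with their edges to earlier vertices, and adjacency lists.
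The order is adversarial and, as usual, the same in every pass.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a deterministic algorithm that computes a $(1-\eps)$-approximate maximum matching of a general graph from a vertex-arrival stream in
$O\bigl(1/\eps+(\log^* n)^{O(1)}\bigr)$ passes, using $O(n\log^2(n)/\eps^4)$ words of space.
\end{theorem}

Space is measured here as in streaming lower bounds: we count the memory kept between items of the stream, and the update rule is an arbitrary function depending on $n$ and $\eps$.
Our rule is a winning strategy in a finite game. We do not claim that it can be evaluated with little time or working space.
Theorem~\ref{thm:main} therefore falls short of Assadi's question in three respects: the arrival order, the additive term, and uniformity.

Like Terao~\cite{Ter}, we store a sparse subgraph and derive vertex prices from the Tutte--Berge formula.
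We use these prices differently.
The algorithm forecasts the prices of its \emph{final} subgraph, and stores enough edges that every arriving edge is likely to be covered by them.
If the forecasts are self-consistent, the expected prices are martingales.
The main loss then comes from \emph{anticipation}: a price may be unusually high, in pass after pass, just when the vertex's edge in an optimal matching goes by.
Over $k$ passes, Cauchy--Schwarz bounds this loss by $O(\sqrt k)$ per edge, which gives $k=O(1/\eps^2)$.

\textbf{We show that the loss is $O(1)$ per edge.}
Suppose that the edge $xz$ arrives in the star of $x$.
To keep anticipating, the price of $z$ must keep moving, unexpectedly, within smaller and smaller windows around that star.
But the edge is covered in almost all forecast futures, so either it has slack or the price of $x$ is forecast to mirror that of $z$.
The position of $x$ is known in advance, so its price is unlikely to move unexpectedly around that position.

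\subsection{Additional Related Work}

Liu, Naidu, Nguyen, and Sundaresan~\cite{LNNS} proved that $\Omega(\log(1/\eps))$ passes are necessary.
In a single adversarial pass, the optimal ratio is $1/2$ for edge arrivals~\cite{AJX}, and at most $1-1/e$ is possible for vertex arrivals~\cite{Kap}.
In random order, one pass gives a $(1-\eps)$-approximation~\cite{FHM}.

Several of our tools are borrowed.
Lemma~\ref{lem:prices}(a) and the way it is applied follow Lemma~5 and the budget argument of~\cite{Ter}.
Self-consistent forecasts are familiar from calibration~\cite{FV}, and our use of entropy from correlation rounding~\cite{RT}.
Lemma~\ref{lem:mirror} is a weak-type estimate in the style of Gundy~\cite{Gun}, and Lemma~\ref{lem:RM} is the Rademacher--Menshov argument.
The recursion behind the $\log^* n$ term resembles those of~\cite{CV,BNS}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
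Let $V=[n]$ with $n\ge2$. We identify a graph on $V$ with its edge set.
Its maximum matching size is $\mu(\cdot)$, and $V(M)$ is the vertex set of a matching $M$.
For $y\in\mathbb{R}^V$ and $S\subseteq V$, put $y(S):=\sum_{v\in S}y_v$.
Logarithms are binary, and $A\lesssim B$ means $A\le CB$ for an absolute constant $C$.
After one pass we can rename the vertices so that the $p$-th star has center $p$, adding empty stars if necessary.
Its set of leaves is denoted by $A_p$.

\paragraph{Tutte--Berge Formula.}
Every graph $H$ has a set $U\subseteq V$ with $\mu(H)=|U|+\sum_S\lfloor |S|/2\rfloor$, the sum being over the components $S$ of $H-U$~\cite[Theorem~24.1]{Sch}.
We fix one such $U$ for each $H$.

\paragraph{Doob's Inequalities.}
All probability spaces are finite.
A nonnegative supermartingale $X$ ever reaches $\lambda$ with probability at most $\E X_0/\lambda$.
A martingale $X$ satisfies $\E\max_t(X_t-X_0)^2\le4\,\E(X_{\mathrm{end}}-X_0)^2$.

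\section{Forecast Price Approach}\label{sec:approach}

Fix an integer $k$, which will be the number of passes.
We first define prices and forecasts.

\subparagraph*{Prices.}
Call a component of $H-U$ \emph{small} if it has at most $k$ vertices.
The \emph{price vector} $y^H$ equals $1$ on $U$, $0$ on small components, and $1/2$ elsewhere.

\begin{lemma}\label{lem:prices}
Let $y=y^H$.
\begin{enumerate}
\item[(a)] Every matching $F\subseteq H$ satisfies $|F|+y(V\setminus V(F))\le(1+1/k)\mu(H)$.
\item[(b)] If $\theta\in\{0,1/2\}$ and $x$ has $k$ neighbors in $H$ of price at most $\theta$, then $y_x\ge1-\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An edge of $H$ that is not inside a small component has total price at least $1$.
So the left side is at most $y(V)+\sum_{S\text{ small}}\lfloor|S|/2\rfloor$.
Every other component has $|S|/2\le(1+1/k)\lfloor|S|/2\rfloor$, and the Tutte--Berge formula gives the bound.

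(b) Suppose that $y_x<1-\theta$. Then $x$ and these $k$ neighbors lie in one component of $H-U$, which is not small.
They all have price $1/2$, contradicting either $y_x<1-\theta$ (if $\theta=1/2$) or the choice of the neighbors (if $\theta=0$).
\end{proof}

\subparagraph*{Forecasts.}
A \emph{forecast} is a distribution on $\{0,1/2,1\}^V$.
Fix a finite set $\Pi$ of forecasts such that every forecast is within total variation distance $1/k$ of a member of $\Pi$.
For $z\in V$ and $S\subseteq V$, let
\[
\Bad(z,S):=\{\,y \mid y_z<1\text{ and fewer than $k$ vertices $s\in S$ have }y_s\le y_z\,\}.
\]
By Lemma~\ref{lem:prices}(b), if $H$ contains all edges from $x$ to $S$, then
\begin{equation}\label{eq:bad}
y^H_x+y^H_z<1\quad\Longrightarrow\quad y^H\in\Bad(z,S).
\end{equation}

\begin{lemma}\label{lem:greedy}
For every forecast $\pi$ and every $A\subseteq V$, there is $S\subseteq A$ with $|S|\le2k^2$ such that $\pi(\Bad(z,S))\le1/k$ for all $z\in A\setminus S$.
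\end{lemma}

\begin{proof}
Start from $S=\emptyset$ and add violating vertices $z$ one at a time.
Each addition increases $\E_{y\sim\pi}\sum_{\theta\in\{0,1/2\}}\min\{k,|\{s\in S\mid y_s\le\theta\}|\}$ by more than $1/k$.
This quantity never exceeds $2k$.
\end{proof}

\subsection{Improve Procedure}\label{sec:improve}

The procedure $\textsc{Improve}(M,\gamma)$ halves the error of a given matching.

\begin{proposition}\label{prop:improve}
Let $0<\gamma\le1/2$, and let $M$ be a matching of $G$ of size $m\ge(1-\gamma)\mu(G)$, with $m\ge1$.
Then $\textsc{Improve}(M,\gamma)$ returns a matching of size at least $(1-\gamma/2)\mu(G)$.
It uses $k=O(1/\gamma+(\log^*n)^{100})$ passes and $O(nk^4\log n)$ words.
\end{proposition}

\subparagraph*{Parameters.}
For a sufficiently large absolute constant $C_0$, set
\[
k:=\bigl\lceil\max\{C_0/\gamma,\ (C_0\log^*n)^{100}\}\bigr\rceil,\qquad T:=k\lceil\log(2n+1)\rceil .
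\]

\subparagraph*{The game.}
Forecaster and Adversary play the following game, which depends on $n,M,\gamma$ but not on $G$.
Initially $H=M$.
For each pass $i\in[k]$ and each star $p\in[n]$, in this order, they play $T$ rounds.
In a round, Forecaster announces $\pi\in\Pi$.
Adversary then picks $S\subseteq V\setminus\{p\}$ with $|S|\le2k^2$, and the edges from $p$ to $S$ are added to $H$.
Adversary must keep $\mu(H)\le2m$.

At the end, an ordered pair $(x,z)$ is \emph{unrefuted} if, in every round of star $x$, either $\pi(\Bad(z,S))\le1/k$ or $xz\in H$ at the end of that round.
A \emph{candidate} is a matching $M^*$ with $V(M)\subseteq V(M^*)$ and $|M^*|\le m/(1-\gamma)$ whose edges are oriented as unrefuted pairs.
Forecaster wins if the final graph has $\mu(H)\ge|M^*|-\gamma m/2$ for every candidate.

We will show that Forecaster has a deterministic winning strategy.
Algorithm~\ref{alg:improve} follows one.
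It remembers only the sets $S$, since these determine Forecaster's moves.

\begin{algorithm}[t]
\caption{$\textsc{Improve}(M,\gamma)$}\label{alg:improve}
\begin{algorithmic}[1]
\State $H\gets M$.
\For{each of $k$ passes and each arriving star $A_p$}
  \For{$T$ rounds}
    \State Let $\pi$ be Forecaster's next move.
    \State Apply Lemma~\ref{lem:greedy} to $\pi$ and $A_p$, and play the resulting set $S$ as Adversary's move.
    \State $H\gets H\cup\{ps\mid s\in S\}$.
  \EndFor
\EndFor
\State \Return a maximum matching of $H$.
\end{algorithmic}
\end{algorithm}

The proof of Proposition~\ref{prop:improve} has two ingredients.
The first provides self-consistent forecasts.

\begin{lemma}\label{lem:fixed}
Fix a deterministic strategy of Adversary, and let $y$ be the price vector of the final graph.
Forecaster has a randomized strategy in which every announced forecast is within total variation distance $1/k$ of the conditional law of $y$ given the earlier rounds.
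\end{lemma}

\begin{proof}
A randomized strategy $\sigma$ assigns a distribution on $\Pi$ to each history $h$ of earlier rounds.
These strategies form a compact convex set, and $\Pp_\sigma(h,y)$ is continuous in $\sigma$.
Map $\sigma$ to the set of strategies that, at each $h$, use only forecasts $\pi$ with
$\frac12\sum_y|\Pp_\sigma(h,y)-\Pp_\sigma(h)\pi(y)|\le\Pp_\sigma(h)/k$.
This map has nonempty convex values and a closed graph.
By Kakutani's theorem, it has a fixed point.
\end{proof}

The second ingredient is the bound on anticipation.
A \emph{time} is a pair $t=(i,p)$ with $i\in[k]$ and $p\in\{0,\dots,n\}$, which we call its \emph{pass} and its \emph{position}.
Times are ordered lexicographically.
Let $(\cF_t)$ be a filtration with $\cF_{i,n}=\cF_{i+1,0}$, and write $\E_t,\Pp_t$ for conditioning on $\cF_t$.
For a random vector $y\in[0,1]^V$ and fixed vertices $v,x,z$, define
\[
Y_t(v):=\E_t\,y_v,\qquad d_i(x,z):=\E_{i,x}\,|y_x+y_z-1| .
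\]
When a random pair appears in such an expression, it is substituted \emph{after} the conditional expectation is taken.

\begin{proposition}\label{prop:anticipation}
Suppose that $k\ge(C_0\log^*n)^{100}$, and let $W\subseteq V$ be a fixed set of $2m$ vertices.
Let $M'$ be a random set of vertex-disjoint ordered pairs in $W$, with a random integer $\kappa(e)\le k$ for each $e\in M'$.
These may depend arbitrarily on the future.
Then there is a deterministic $w\le k/2$ such that
\[
\E\sum_{e=(x,z)\in M'}\ \sum_{w<i\le\kappa(e)}\bigl(Y_{i,x}(z)-Y_{i,0}(z)-d_i(e)\bigr)\le Cm
\]
for an absolute constant $C$.
\end{proposition}

We prove this in Section~\ref{sec:anticipation}.

\begin{proof}[Proof of Proposition~\ref{prop:improve}]
Some maximum matching of $G$ covers $V(M)$.
Orient each of its edges away from a center whose star contains it.
By Lemma~\ref{lem:greedy}, this is a candidate in the play of Algorithm~\ref{alg:improve}.
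So a winning strategy yields the stated size.
The space bound holds because there are $knT$ rounds, each storing at most $2k^2$ vertices.

Suppose that Forecaster has no deterministic winning strategy.
The game is finite and has perfect information, so Adversary has one.
Play it against the strategy of Lemma~\ref{lem:fixed}.
Let $H$ be the final graph, let $y=y^H$, and let $M^*$ be a candidate witnessing Adversary's win.
Then $g:=\E[|M^*|-\mu(H)]>\gamma m/2$.
Note that $|M^*|\le2m$, and that $y(V)\le4m$ by Lemma~\ref{lem:prices}(a).
In particular, $\sum_v\Var(y_v)\le4m$.

\subparagraph*{An uninformative round.}
The vector $y$ has at most $8m$ nonzero entries, so its entropy is $O(m\log n)$.
For each round, let $\tau$ be the total variation distance between the conditional laws of $y$ before and after it.
By the chain rule and Pinsker's inequality, the sum of $\E\tau^2$ over all rounds is $O(m\log n)$.
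So there is $r\in[T]$ such that $\sum_{i,p}\E\tau_{i,p}^2\lesssim m/k$, where $\tau_{i,p}$ belongs to round $r$ of star $p$ in pass $i$.
Let $\cF_{i,p}$ be generated by the play up to and including that round, and let $\cF_{1,0}$ be trivial.
Put $\nu_{i,p}:=2/k+\tau_{i,p}$.
By Cauchy--Schwarz,
\begin{equation}\label{eq:nu}
\E\sum_{(x,z)\in M^*}\sum_{i\le k}\nu_{i,x}\lesssim m .
\end{equation}

\subparagraph*{Uncovered weight.}
Let $H_i$ be the graph stored at the moment described by $\cF_{i-1,n}$, with $H_1=M$.
Take the conditional expectation of Lemma~\ref{lem:prices}(a) for every matching $F\subseteq H_i$, and then substitute $F=M^*\cap H_i$.
This gives
\begin{equation}\label{eq:gap}
\E\sum_{(x,z)\in M^*\setminus H_i}\bigl(1-Y_{i,0}(x)-Y_{i,0}(z)\bigr)\ge g-2m/k .
\end{equation}

For $e=(x,z)\in M^*$, let $\kappa(e)$ be the largest $i\le k$ with $e\notin H_{i+1}$, or $0$ if there is none.
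Let $i\le\kappa(e)$.
Since $e$ is unrefuted, \eqref{eq:bad} and Lemma~\ref{lem:fixed} give $\Pp_{i,x}(y_x+y_z<1)\le\nu_{i,x}$.
Hence $d_i(e)\le Y_{i,x}(x)+Y_{i,x}(z)-1+2\nu_{i,x}$, that is,
\begin{equation}\label{eq:split}
1-Y_{i,0}(x)-Y_{i,0}(z)\le\bigl[Y_{i,x}(x)-Y_{i,0}(x)\bigr]+\bigl[Y_{i,x}(z)-Y_{i,0}(z)-d_i(e)\bigr]+2\nu_{i,x}.
\end{equation}

\subparagraph*{Summation.}
Apply Proposition~\ref{prop:anticipation} to $W=V(M)$ and the set $M'$ of edges of $M^*$ inside $W$.
Sum \eqref{eq:gap} over $w<i\le k$.
The pass $\kappa(e)+1$ contributes at most $1$ for each $e$.
For the earlier passes we use \eqref{eq:split}.
\begin{itemize}
\item For fixed $x$, the partial sums of the first bracket form a martingale.
Their maximum has second moment at most $4\Var(y_x)$.
By Cauchy--Schwarz, the first brackets contribute $O(m)$ in total.
\item The second brackets of the edges in $M'$ contribute at most $Cm$.
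\item At most $2(|M^*|-m)\le4\gamma m$ edges lie outside $M'$.
By Doob's inequality, $\E\sum_{z,i}\max_p(Y_{i,p}(z)-Y_{i,0}(z))^2\le16m$.
So their second brackets contribute $O(m\sqrt{\gamma k})$.
\item The last terms contribute $O(m)$ by \eqref{eq:nu}.
\end{itemize}
Since $k-w\ge k/2$, we obtain $g\lesssim m/k+m\sqrt{\gamma/k}$.
As $k\ge C_0/\gamma$, this contradicts $g>\gamma m/2$ for large $C_0$.
\end{proof}

\subsection{Whole Algorithm}\label{sec:whole}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In one pass, record the order of the centers and find a maximal matching $M$. Stop if it is empty.
Set $\gamma=1/2$.
While $\gamma>\eps$, replace $M$ by $\textsc{Improve}(M,\gamma)$ and halve $\gamma$.
By Proposition~\ref{prop:improve}, $|M|\ge(1-\gamma)\mu(G)$ holds throughout.

Put $L=(C_0\log^*n)^{100}$.
There are $O(\log L)$ calls with $C_0/\gamma\le L$, each taking $O(L)$ passes.
The pass counts of the other calls form a geometric series with sum $O(1/\eps)$.
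Memory is reused between calls, and $L^4=O(\log n)$ gives the space bound.
\end{proof}

\subsection{Bounding Anticipation}\label{sec:anticipation}

It remains to prove Proposition~\ref{prop:anticipation}.
We may assume that $k$ exceeds any absolute constant, and $o(\cdot)$ refers to $k\to\infty$.

An \emph{interval} is a set of consecutive positions, and a \emph{partition} divides $\{0,\dots,n\}$ into intervals, called \emph{cells}.
For a vertex $v$, an interval $I$, and a time $t$ in pass $i$, define
\[
o^v_i(I):=\max_{p,q\in I}|Y_{i,p}(v)-Y_{i,q}(v)|,\qquad
R^v_t(I):=\Bigl(\sum_{i'>i}o^v_{i'}(I)^2\Bigr)^{1/2},\qquad
N^v_t(I):=\E_t\,R^v_t(I)^2 .
\]
Thus $R^v_t(I)$ measures the movement of the price inside $I$ in later passes, and $N^v_t(I)$ predicts it.
We omit $v$ when it is clear.

The quantity $R_t(I)$ is monotone in $I$, zero on singletons, and nonincreasing in $t$.
It is subadditive on intersecting intervals.
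So $N_t(I)$ and $\Pp_t(R_t(I)\ge\lambda)$ are supermartingales in $t$.
By Doob's inequality and orthogonality of martingale increments, disjoint intervals satisfy
\begin{equation}\label{eq:mass}
\sum_IN^v_t(I)\le16\,\Var(y_v\mid\cF_t)\le4 .
\end{equation}

We need four lemmas.
The first says that the ends of a nearly tight edge are predicted to move together.

\begin{lemma}\label{lem:mirror}
Fix $x,z,t,I$, and put $d=\E_t|y_x+y_z-1|$.
For all $\lambda>0$,
\[
N^x_t(I)\le2N^z_t(I)+32d,\qquad
\Pp_t\bigl(R^x_t(I)\ge\lambda\bigr)\le\Pp_t\bigl(R^z_t(I)\ge\lambda/2\bigr)+600d/\lambda .
\]
\end{lemma}

\begin{proof}
Let $Z=y_x+y_z-1$, and define $R^Z=R^Z_t(I)$ from the martingale $\E_sZ$.
Then $R^x_t(I)\le R^z_t(I)+R^Z$.
As in \eqref{eq:mass}, $\E_t(R^Z)^2\le16\,\E_tZ^2\le16d$, which gives the first inequality.
For the second, split $Z$ into its positive and negative parts.
It then suffices to prove $\Pp_t(R^Z\ge\lambda)\le131\sigma/\lambda$ for $Z\ge0$ and $\sigma=\E_tZ$.

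The process $X_s=\min\{\E_sZ,\lambda\}$, $s\ge t$, is a supermartingale.
It equals $\E_sZ$ throughout, except with probability $\sigma/\lambda$.
Write $X=B-A$, where $B$ is a martingale and $A$ is predictable and nondecreasing with $A_t=0$.
Then $\E_tA_{\mathrm{end}}=X_t-\E_tX_{\mathrm{end}}\le\sigma$.
Each step satisfies $\E_s(B_{s+1}-B_s)^2\le\E_sX_{s+1}^2-X_s^2+2\lambda(A_{s+1}-A_s)$.
Summing and using $X^2\le\lambda X$ shows that $B$ has total variance at most $2\lambda\sigma$.
So $\E_t(R^B)^2\le32\lambda\sigma$.
Since $R^X\le R^B+A_{\mathrm{end}}$, Markov's inequality gives $\Pp_t(R^X\ge\lambda)\le(128+2)\sigma/\lambda$.
\end{proof}

The second lemma controls a prescribed set of positions.
Let an interval $c$ be divided into $B$ subintervals, and let $\cT$ be a range of passes.
Define $\Psi(c,\cT)$ as the larger of
\[
\Bigl(\sum_{i\in\cT}o_i(c)^2\Bigr)^{1/2}\qquad\text{and}\qquad
\max_{\cT',\,l}\Bigl|\sum_{i\in\cT'}(Y_{i,l}-Y_{i,\min c})\Bigr| ,
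\]
where $\cT'$ is a subrange of $\cT$ and $l$ is the left end of a subinterval.

\begin{lemma}\label{lem:RM}
If all passes of $\cT$ come after the pass of $t$, then $\E_t\Psi(c,\cT)^2\lesssim(1+\log B)^2N_t(c)$.
\end{lemma}

\begin{proof}
Build a balanced binary tree on the gaps between consecutive left ends.
The stretch from $\min c$ to $l$ is a union of nodes, at most one at each depth.
For each node, the increments of $Y$ across it, summed over passes, form a martingale.
The variances of these martingales at one depth sum to at most $N_t(c)$.
So by Doob's inequality, the largest sum at that depth, over all nodes and subranges, has second moment at most $16N_t(c)$.
Now add over the depths.
\end{proof}

The third lemma turns small predictions into small actual movement.
Let $\Lambda$ be the set of powers of two in $[1/k,4]$.
Call pass $i$ \emph{$\lambda$-calm for $c$} if $\Pp_t(R_t(c)\ge\lambda)\le1/2$ at some time $t$ of pass $i-1$.
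This property is monotone in $\lambda$, and always holds for $\lambda=4$ by \eqref{eq:mass}.
For a partition $\cP$ determined by the end of pass $w'$, and $\lambda,\eta\in\Lambda$, put
\[
K_\lambda:=1+\max_{c\in\cP}\sum_{\substack{i>w'+1\\ i\ \lambda\text{-calm for }c}}\min\{o_i(c)^2/\lambda^2,1\},
\qquad
\Gamma(\cP,\eta):=\sum_{\lambda\in\Lambda,\ \lambda\le\eta}\lambda K_\lambda .
\]

\begin{lemma}\label{lem:calm}
\begin{enumerate}
\item[(a)] We have $(\E\,\Gamma(\cP,\eta)^2)^{1/2}\lesssim\eta\log(8/\eta)$, and $\Pp(K_\lambda>K)\le k^{-5}$ for some $K=O(\log k)$.
\item[(b)] The following holds at every outcome.
Let $c\in\cP$, let $\lambda^*\in\Lambda$, and let $\cT$ be a set of passes after $w'+1$.
Suppose that each $i\in\cT$ is $\lambda$-calm for $c$ for all $\lambda\ge\max\{\lambda^*,2400\delta_i\}$, where $\delta_i\ge0$.
Suppose also that $\eta=4$ or $\sum_{i\in\cT}o_i(c)^2\le\eta^2$.
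Then, with $\Gamma=\Gamma(\cP,\eta)$,
\[
\sum_{i\in\cT}o_i(c)\lesssim\Gamma+\Bigl(\Gamma\sum_{i\in\cT}\delta_i\Bigr)^{1/2}+\lambda^*\sqrt{kK_{\lambda^*}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $c$ and $\lambda$.
Start a trial at the first time $t$ in a pass after $w'$ with $\Pp_t(R_t(c)\ge\lambda)\le1/2$.
Say $t$ lies in pass $i-1$.
The trial succeeds at the first pass $i'$ with $\sum_{j=i}^{i'}o_j(c)^2\ge\lambda^2$, if there is one.
The next trial starts at the first eligible time in a pass after $i'$.
Assign to the trial the passes $i,\dots,i'+1$, or all passes from $i$ on if it fails.
Every calm pass after $w'+1$ is assigned to some trial, and each trial contributes at most $3$ to the sum in $K_\lambda$.

Each trial succeeds with conditional probability at most $1/2$.
The first can succeed only if $R_{w',n}(c)\ge\lambda$.
By \eqref{eq:mass}, the probability that some cell has $s\ge1$ successes is therefore at most $(4/\lambda^2)2^{1-s}$.
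This gives the tail bound and $(\E K_\lambda^2)^{1/2}\lesssim\log(8/\lambda)$.
Now sum over $\lambda\le\eta$.

(b) Write $o_i=o_i(c)\le1$, and let $\lambda_i$ be the least $\lambda\in\Lambda$ for which $i$ is calm.
If $o_i\ge\lambda_i$, choose $\lambda\in\Lambda$ with $\lambda\le o_i<2\lambda$.
Then $\lambda_i\le\lambda\le\eta$, so pass $i$ contributes $1$ to $K_\lambda$.
These passes contribute at most $2\Gamma$ in total.

Now consider the passes with $o_i<\lambda_i$.
Those with $\lambda_i\le\lambda^*$ contribute at most $\lambda^*\sqrt{kK_{\lambda^*}}$, by Cauchy--Schwarz.
All others have $\lambda_i\le4800\delta_i$.
If $n_\lambda$ of them have $\lambda_i=\lambda\le\eta$, these contribute at most $\lambda\sqrt{n_\lambda K_\lambda}$.
The sum of this over $\lambda\le\eta$ is $O((\Gamma\sum\delta_i)^{1/2})$.
Finally, $O(\sum\delta_i/\eta)$ of them have $\lambda_i>\eta$, which requires $\eta<4$.
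They contribute $O((\eta\sum\delta_i)^{1/2})$, and $\eta\le\Gamma$.
\end{proof}

The last lemma finds few cells, each of which is predicted to move little throughout some pass.
Start from $9\log k$ and iterate $\beta\mapsto30\log\beta$ until the value drops below $1000$.
Name the resulting sequence $\beta_J,\dots,\beta_1,\beta_0$.
Then $J=O(\log^*k)$ and $\beta_j\ge2\beta_{j-1}$.
A \emph{warm-up} consists of $\ell$ consecutive passes with thresholds $\theta_i$.
The first $\ell-J$ thresholds equal $k^{-4}$, and the rest are $\beta_J^{-28},\dots,\beta_1^{-28}$.

\begin{lemma}\label{lem:warm}
There is $\ell=O(\log^*n+\log^*k)$ such that, for each vertex $z$, a warm-up determines partitions $\cP_1,\dots,\cP_{J+1}$, each refined by the next, with the following properties.
\begin{enumerate}
\item[(a)] $\log\E|\cP_j|\le\beta_{j-1}$.
\item[(b)] For each $c\in\cP_j$, there is a pass $i$ among the first $\ell-j+1$ passes of the warm-up such that $N^z_t(c)<\theta_i$ at all times $t$ of pass $i$.
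\end{enumerate}
\end{lemma}

\begin{proof}
Begin with the partition into singletons, and coarsen it once per pass as follows.
Given $\cP$ at the start of pass $i$, build a balanced binary tree with the cells of $\cP$ as leaves, in order.
Call a node $I$ \emph{heavy} if $N^z_t(I)\ge\theta_i$ at some time of pass $i$.
The new partition $\cP'$ consists of the maximal nodes that are leaves or are not heavy.
Let $\cP_j$ be the partition obtained after $\ell-j+1$ passes.
Singletons are never heavy, so (b) follows by induction.

By Doob's inequality and \eqref{eq:mass}, the expected number of heavy nodes at each depth is at most $4/\theta_i$.
Also, $|\cP'|$ exceeds the number of heavy internal nodes by at most one.
By Jensen's inequality,
\[
\E|\cP'|\le(5/\theta_i)\bigl(1+\log\E|\cP|\bigr).
\]
After $O(\log^*n)$ passes with threshold $k^{-4}$, the expected size is thus at most $k^9=2^{\beta_J}$.
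The pass with threshold $\beta_j^{-28}$ takes the bound $2^{\beta_j}$ to $\beta_j^{30}=2^{\beta_{j-1}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anticipation}]
Our assumption on $k$ gives $\ell\le k^{0.01}$.
Set
\[
\rho_0:=k^{-0.45},\qquad\rho_1:=k^{-0.1},\qquad u:=\lceil k^{0.8}\rceil,\qquad k':=\lfloor k/(8\log k)\rfloor .
\]
Warm-up $b=0,1,\dots$ occupies the $\ell$ passes after $w_b:=w_0+bu$, as long as these exist.
We take $w:=w_0+\ell+1$.
For $e=(x,z)$, we call $Y_{i,x}(z)-Y_{i,0}(z)$ the \emph{gain} of pass $i$.
Pairs with $\kappa(e)\le w$ can be ignored.

\subparagraph*{Choosing $w_0$.}
Let $D(a):=\E\sum_e\sum_{a<i\le\kappa(e)}d_i(e)\le km$.
There is a multiple $a$ of $2k'$ with $a+2k'\le k/2$ and $D(a)\le2D(a+2k')+m$, since otherwise $D(0)>km$.
Let $\Delta_0$ be the part of $D(a)$ coming from the passes of warm-up $0$, and $\Delta_1$ the part coming from later warm-ups.
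By averaging, some $w_0\in[a,a+k')$ has
\[
\Delta_0\lesssim\ell D(a)/k',\qquad\Delta_1\lesssim\ell D(a)/u .
\]
Fix this $w_0$ and put $D:=D(w)$, so that $D(a)\le2D+m$.
We will show that the expected total gain is $O(m+\sqrt{mD})+o(D)$, which is at most $Cm+D$.
Write $\sigma_e:=1+\sum_{w<i\le\kappa(e)}d_i(e)$, so that $\E\sum_e\sigma_e\le D+m$.

Let $\lambda_e$ be the least power of two $\lambda\ge1/k$ such that $d_i(e)\le\lambda\rho/1200$ for every warm-up pass $i\le\kappa(e)$.
Here and below, $\rho=\rho_0$ for warm-up $0$ and $\rho=\rho_1$ for the others.
Then
\begin{equation}\label{eq:level}
\E\sum_e\ell\lambda_e\sqrt{kK}\lesssim\ell\sqrt{kK}\Bigl(\frac mk+\frac{\Delta_0}{\rho_0}+\frac{\Delta_1}{\rho_1}\Bigr)=o(D+m).
\end{equation}

Call $z$ \emph{regular} if $K_\lambda\le K$ for all $\lambda\in\Lambda$, for all its warm-up partitions and for the one-cell partition.
By Lemma~\ref{lem:calm}(a), this fails with probability at most $k^{-2}$.
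So the pairs with irregular $z$ have expected total gain $O(m)$.
For regular $z$, every pass is $4$-calm, so
\begin{equation}\label{eq:crude}
\text{any $s$ passes after $w$ have total gain at most }4\sqrt{sK}.
\end{equation}
Hence the pairs with $\lambda_e>1$ are covered by \eqref{eq:level}.
From now on, $z$ is regular and $\lambda_e\le1$.

\subparagraph*{Alarms.}
Fix $x\in W$, $\lambda\in\Lambda$, and a warm-up.
For each of its passes $i$, let $I_i$ be the union of all intervals $I\ni x$ with $\Pp_{i,x}(R^x_{i,x}(I)\ge\lambda)\le\rho$.
Since $I_i$ is the union of two such intervals, $\Pp_{i,x}(R^x_{i,x}(I_i)\ge2\lambda)\le2\rho$.
The warm-up raises a \emph{$\lambda$-alarm} for $x$ at the first time $t$ at which, for some $i$ with $(i,x)\le t$, we have $\Pp_t(R^x_t(I_i)\ge2\lambda)\ge1/4$.

The interval $I_i$ depends only on $x$ and $\cF_{i,x}$, and not on $M'$.
So Doob's inequality applies: given the history before the warm-up, an alarm has probability at most $8\ell\rho$.

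\begin{claim}\label{claim:alarm}
Let $e=(x,z)$, and let $c\ni x$ be the cell of the finest partition of $z$ from warm-up $b$.
Let $w_b+\ell+1<i\le\kappa(e)$.
If this warm-up raises no $\lambda_e$-alarm for $x$ before pass $i$, then pass $i$ is $\lambda$-calm for $z$ and $c$ whenever $\lambda\ge\max\{4\lambda_e,2400d_{i-1}(e)\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:alarm}]
By Lemma~\ref{lem:warm}(b), $N^z_t(c)<k^{-4}$ at $t=(i',x)$ for some pass $i'$ of the warm-up.
By Lemma~\ref{lem:mirror} and the choice of $\lambda_e$,
\[
\Pp_t(R^x_t(c)\ge\lambda_e)\le4k^{-2}+\rho/2\le\rho .
\]
So $c\subseteq I_{i'}$.
At $t=(i-1,x)$, no alarm has been raised, so $\Pp_t(R^x_t(c)\ge2\lambda_e)\le1/4$.
Lemma~\ref{lem:mirror}, with $x$ and $z$ exchanged, gives $\Pp_t(R^z_t(c)\ge\lambda)\le1/4+1/4$.
\end{proof}

The \emph{first segment} of $e$ consists of the passes $w<i\le\kappa(e)$ before which warm-up $0$ has raised no $\lambda_e$-alarm for $x$.
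We bound its gain by chaining along the partitions $\cP_j$ of $z$ from warm-up $0$.
Let $c_j\in\cP_j$ be the cell containing $x$, let $l_j:=\min c_j$, and let $\zeta_j:=\beta_j^{-12}$.

\subparagraph*{Good levels.}
For each $j\in[J]$, we define two failure events.

For a pass $i$ of warm-up $0$, let $I'_i$ be the union of all intervals $I\ni x$ with $N^x_{i,x}(I)\le2\theta_i+\rho_0$.
Then $N^x_{i,x}(I'_i)\le4(2\theta_i+\rho_0)$.
Say that \emph{$x$ fails at level $j$} if $N^x_t(I'_i)>\zeta_j^2$ for some $i\le w_0+\ell-j+1$ and some $t\ge(i,x)$.
By Doob's inequality, this has probability $O(\beta_j^{24}(\beta_j^{-28}+\ell\rho_0))=O(\beta_j^{-4})$.
By Lemmas~\ref{lem:warm}(b) and~\ref{lem:mirror}, $c_j$ lies in one of these intervals.
So if $x$ does not fail, then
\begin{equation}\label{eq:owner}
N^x_t(c_j)\le\zeta_j^2\qquad\text{at all times $t$ after warm-up $0$.}
\end{equation}

For $c\in\cP_j$, define $\Psi(c,\cdot)$ for $z$ using the subdivision of $c$ by $\cP_{j+1}$.
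Let $T_c$ be the first pass with $\Psi(c,(w_0+\ell,T_c])\ge1/\beta_j$, if there is one.
Let $t_c$ be the first time in a pass after $T_c$ with $N^z_{t_c}(c)\le\zeta_j$.
Say that \emph{$z$ fails at level $j$} if, for some $c$, the range of all passes after that of $t_c$ again has $\Psi\ge1/\beta_j$.
Put $h=1+\log|\cP_{j+1}|$ and condition on the warm-up.
By Lemma~\ref{lem:RM} and \eqref{eq:mass}, the expected number of cells for which $T_c$ exists is $O(h^2\beta_j^2)$.
Each of them causes a failure with conditional probability $O(h^2\beta_j^2\zeta_j)$.
Since $\E h^4\lesssim\beta_j^4$ by Lemma~\ref{lem:warm}(a), $z$ fails with probability $O(\beta_j^{-4})$.

Let $j_0=j_0(e)\in[J+1]$ be least such that neither $x$ nor $z$ fails at any level $j\ge j_0$.
Both events concern a single vertex of the fixed set $W$, so
\begin{equation}\label{eq:count}
\E\,|\{e\mid j_0(e)=j+1\}|\lesssim m\beta_j^{-4}\qquad(1\le j\le J).
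\end{equation}

\subparagraph*{Exceptional ranges.}
For $j_0\le j\le J$, we define a range $\mathcal{E}_j$ of passes.
It is empty if $T_{c_j}$ does not exist.
Otherwise it runs from $T_{c_j}$ to the first pass $i^*>T_{c_j}$ with $d_{i^*}(e)\le\zeta_j/64$, or to $k$ if there is none.
It has two properties.
\begin{enumerate}
\item[(i)] The range before $\mathcal{E}_j$ (starting after the warm-up) and the range after it both have $\Psi(c_j,\cdot)<1/\beta_j$.
For the second range, \eqref{eq:owner} and Lemma~\ref{lem:mirror} give $N^z_{i^*,x}(c_j)\le\zeta_j$.
So $t_{c_j}\le(i^*,x)$, and $z$ does not fail.
\item[(ii)] Every pass $i\in\mathcal{E}_j$ other than the first two is $\lambda$-calm for $z$ and $c_j$ whenever $\lambda\ge2400d_{i-1}(e)$.
Indeed, $d_{i-1}(e)>\zeta_j/64$, so $\lambda\ge4\zeta_j$.
By \eqref{eq:owner}, $\Pp_t(R^x_t(c_j)\ge\lambda/2)\le1/4$ at $t=(i-1,x)$, and Lemma~\ref{lem:mirror} applies.
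\end{enumerate}

\subparagraph*{Gain of the first segment.}
For a pass $i$ of the first segment, let $j(i)$ be the least $j\ge j_0$ with $i\in\mathcal{E}_j$, or $J+1$ if there is none.
Writing $Y=Y(z)$, we split its gain as
\[
Y_{i,x}-Y_{i,0}=(Y_{i,l_{j_0}}-Y_{i,0})+\sum_{j_0\le j<j(i)}(Y_{i,l_{j+1}}-Y_{i,l_j})+(Y_{i,x}-Y_{i,l_{j(i)}}).
\]
We sum each part over $i$.

The first part gives at most $\Psi_{j_0}$, where $\Psi_j$ is the value of $\Psi$ for $\{0,\dots,n\}$ divided by $\cP_j$, over all passes after the warm-up.
Lemmas~\ref{lem:RM} and~\ref{lem:warm}(a) give $\E\Psi_j^2\lesssim\beta_{j-1}^2$.

In the second part, the passes with $j(i)>j$ form at most $j+1$ ranges, all disjoint from $\mathcal{E}_j$.
By (i), this part gives at most $\sum_j(j+1)/\beta_j=O(1)$.

The third part is at most $o^z_i(c_{j(i)})$.
Group the passes by $j=j(i)$.
If $j>j_0$, the group avoids $\mathcal{E}_{j-1}$, so (i) gives $\sum_io^z_i(c_j)^2\le2/\beta_{j-1}^2$.
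In this case take $\eta=\eta_j$, the least element of $\Lambda$ that is at least $2/\beta_{j-1}$.
If $j=j_0$, take $\eta=4$.
Apply Lemma~\ref{lem:calm}(b) to each group, with $\lambda^*=4\lambda_e$ and $\delta_i=d_{i-1}(e)$.
Its hypothesis holds by (ii) for $j\le J$ and by Claim~\ref{claim:alarm} for $j=J+1$.
The at most two passes excluded in (ii) contribute $O(\eta)$, and $\eta\le\Gamma(\cP_j,\eta)$.
Put $\Gamma_e:=\Gamma(\cP_{j_0},4)+\sum_{j=2}^{J+1}\Gamma(\cP_j,\eta_j)$.
The groups are disjoint, so by Cauchy--Schwarz the gain of the first segment is
\[
O\bigl(\Psi_{j_0}+1+\Gamma_e+\sqrt{\Gamma_e\sigma_e}+\ell\lambda_e\sqrt{kK}\bigr).
\]

By Lemma~\ref{lem:calm}(a), \eqref{eq:count}, and Cauchy--Schwarz,
\[
\E\sum_e(\Psi_{j_0}+\Gamma_e)\lesssim m+m\sum_{j\ge1}\Bigl(\frac1{\beta_j}+\frac{\log\beta_j}{\beta_j}\Bigr)\lesssim m .
\]
Together with \eqref{eq:level}, the first segments have expected total gain $O(m+\sqrt{mD})+o(D)$.

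\subparagraph*{Gain after an alarm.}
Suppose that warm-up $0$ raises a $\lambda_e$-alarm for $x$, and let $b\ge1$ be the first warm-up that starts in a later pass.
Take a union bound over $x\in W$ and $\lambda\in\Lambda$.
The expected number of such pairs is $O(m\ell\rho_0\log k)=O(mk^{-0.43})$.
The expected number for which warm-up $b$ also raises a $\lambda_e$-alarm is $O(m\ell^2\rho_0\rho_1\log k)=O(mk^{-0.52})$.

At most $2u$ passes lie after the first segment and up to pass $w_b+\ell+1$. The same bound holds for all remaining passes if warm-up $b$ does not exist.
By \eqref{eq:crude}, they contribute $O(mk^{-0.43}\sqrt{uK})=o(m)$.
Likewise, the pairs with a second alarm contribute $O(mk^{-0.52}\sqrt{kK})=o(m)$.

For the other pairs, use the finest partition of $z$ from warm-up $b$.
Let $\Psi^{(b)}$ be the value of $\Psi$ for $\{0,\dots,n\}$ divided by this partition, over the passes after that warm-up.
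By Claim~\ref{claim:alarm} and Lemma~\ref{lem:calm}(b) with $\eta=4$, the remaining gain is
\[
O\bigl(\Psi^{(b)}+K+\sqrt{K\sigma_e}+\lambda_e\sqrt{kK}\bigr).
\]
For each $z$ we have $\E\sum_b(\Psi^{(b)})^2\lesssim k^{0.2}\log^2k$.
Only $O(mk^{-0.43})$ pairs are involved in expectation.
So Cauchy--Schwarz and \eqref{eq:level} bound the expected total by $O(m+\sqrt{mD})+o(D)$.
This completes the proof.
\end{proof}

\section{Further Questions}\label{sec:further}

\begin{itemize}
\item \textbf{Edge arrivals.}
The analysis needs the position of each edge to be determined by one of its ends.
This is what lets us define the intervals $I_i$ and $I'_i$ without looking at the future.
In an arbitrary edge order both ends can anticipate, and our proof does not apply.
\item \textbf{The additive term.}
It comes from the warm-up in Lemma~\ref{lem:warm}.
We have not optimized its exponent, and we make no claim about whether it can be removed.
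\item \textbf{Uniformity.}
Forecaster's strategy can be found by backward induction, but not by this method within semi-streaming working space.
We leave an explicit update rule with the same pass bound open.
\end{itemize}

\end{document}
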